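\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\HH}{\mathscr H}
\newcommand{\EE}{\mathscr E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\si}{\sigma}
\newcommand{\vv}{\varepsilon}
\newcommand{\nn}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Integrability Conditions for SDEs via an Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of F.-Y. Wang's theorem that an SDE is non-explosive, and has strong Feller Dirichlet semigroups with positive densities, when the squared drift is exponentially integrable with respect to a weighted reference measure. Non-explosion comes from one integration by parts for the Laplace transform of the life time. No Harnack inequality or Dirichlet form theory is used, and the $C^2$ assumption on the coefficients is relaxed to Sobolev regularity. The companion theorem on invariant probability measures is obtained from the Fredholm alternative, with one hypothesis removed.
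\end{abstract}

\section{Introduction}

A non-degenerate SDE is well posed up to its life time once the drift is locally integrable to a high enough power, see \cite{KR,Zhang}. For such drifts a Lyapunov function may be hard to find, and Wang \cite{W} showed that an integrability condition can take its place. The purpose of this paper is to give a simpler proof of the main theorem of that work, \cite[Theorem 2.1]{W}.

Let $W_t$ be a $d$-dimensional Brownian motion, and consider on $\R^d$ the SDE
\begin{equation}\label{SDE}
\dd X_t=b(X_t)\,\dd t+\sqrt2\,\si(X_t)\,\dd W_t,
\end{equation}
with generator $L$ and life time $\zeta$. In \cite{W} the drift is split as $b=Z_0+Z$, where $Z_0$ gives a symmetric diffusion and $|\si^{-1}Z|^2$ is exponentially integrable. The proof there changes the reference measure by a smoothed intrinsic distance, and shows by Dirichlet forms that the new symmetric diffusion is conservative. It then verifies Novikov's condition along the whole path of this diffusion. The last step rests on a dimension-free Harnack inequality on incomplete manifolds, obtained in \cite[Section 7]{W} by adapting the gradient estimates of \cite{ATW}.

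Among related works, \cite{W2} develops such integrability conditions for degenerate and path-dependent equations. Conservativeness criteria for non-symmetric Dirichlet forms are given in \cite{TT,GT}. Lee and Trutnau \cite{LT} derive the strong Feller property and irreducibility on $\R^d$ from local assumptions, using generalized Dirichlet forms and parabolic regularity.

Our argument works with the function $u_\alpha(x)=\E\,\e^{-\alpha\zeta^x}$, which is a limit of solutions to equations of the form $Lu=\alpha u$. Multiplying by $u$ and completing a square gives
$$4\alpha\,\nu(u_\alpha^2)\le\nu(g^2u_\alpha^2),$$
where the finite measure $\nu$ and the function $g$ do not depend on $\alpha$. The hypothesis of the theorem makes $g^2$ exponentially integrable under $\nu$. Hence $u_\alpha$ decays exponentially as $\alpha\to\infty$, so $\zeta$ is bounded below by a positive constant, and the Markov property gives $\zeta=\infty$. The other assertions of the theorem are local. They follow by comparing \eqref{SDE} with a driftless diffusion inside a ball.

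The ingredients have precedents. The link between explosion and bounded solutions of $Lu=\alpha u$ is due to Khasminskii \cite{K60}, and cut-off energy estimates are a standard route to conservativeness of symmetric diffusions, see \cite{Gr}. Playing exponential integrability against a large parameter is the idea of Yudovich's uniqueness proof \cite{Y}; see \cite{Su} for an exponential condition in an elliptic uniqueness problem. The Gaussian weight and the cut-off functions below are those of \cite{W}. To our knowledge, their combination into a proof of Wang's criterion is new.

Section 2 states the results. Section 3 proves the main theorem. Section 4, which is not needed for that proof, treats the invariant probability measure. The further extensions in \cite[Theorems 2.4--2.7]{W} are not considered. We end this section with an example whose diffusion coefficient is too rough for \cite[Theorem 2.1]{W}.

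\paragraph{Example 1.1.} Let $d\ge2$, $\theta\in(0,1)$ and $s(x)=1+(|x|\wedge1)^\theta$. Take $\si=sI$ and $b=\nn s^2+Z$, where
$$Z(x)=x+e_1\big\{\log\big(1+{\rm dist}(x,\mathbb Z^d)^{-1}\big)\big\}^{1/2},\qquad x\notin\mathbb Z^d.$$
Then $\si$ is not Lipschitz continuous, and $b$ is unbounded near every lattice point. Theorem \ref{T1} applies with $V=0$, $\psi(x)=|x|$ and $\vv=\frac14$, so the solution is non-explosive.

\section{Main results}

We write $a=\si\si^*$ and $\mu(f)=\int f\,\dd\mu$, and denote the Lebesgue measure of a set $A$ by $|A|$.

\subsection{Non-explosion and the strong Feller property}

\noindent{\bf Assumption (H).} For some $p>d\vee2$, the functions $\si:\R^d\to\R^d\otimes\R^d$ and $V:\R^d\to\R$ are continuous and belong to $W^{1,p}_{loc}$, and $\si(x)$ is invertible for every $x$.

\medskip
Put $\mu_0(\dd x)=\e^{-V(x)}\dd x$ and
$$Z_0=\sum_{i,j=1}^d(\partial_ja_{ij}-a_{ij}\partial_jV)e_i,\qquad
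L_0f={\rm tr}(a\nn^2f)+\ip{Z_0}{\nn f}=\e^V{\rm div}(\e^{-V}a\nn f).$$
For a measurable $Z:\R^d\to\R^d$ we consider \eqref{SDE} with $b=Z_0+Z$. Its generator is
$$Lf=L_0f+\ip h{\si^*\nn f},\qquad h:=\si^{-1}Z.$$
Let $X^x$ be the solution starting at $x$, and $\zeta^x$ its life time. For an open set $\OO$, let $T^x_\OO$ be the minimum of $\zeta^x$ and the exit time from $\OO$, and set
$$P_t^\OO f(x)=\E\big[f(X_t^x)1_{\{t<T_\OO^x\}}\big],\qquad P_t=P_t^{\R^d}.$$
The intrinsic distance to the origin is
$$r(x)=\sup\big\{|f(x)-f(0)|:\ f\in C^\infty(\R^d),\ |\si^*\nn f|\le1\big\}.$$

\begin{thm}\label{T1}
Assume {\bf (H)}. Suppose that
\begin{equation}\label{INT}
\int_{\R^d}\Big(|\si^*\nn\psi|^2+\e^{\vv|\si^{-1}Z|^2}\Big)\e^{-V-r^2/\vv}\,\dd x<\infty
\end{equation}
for some $\vv\in(0,1)$ and some locally Lipschitz function $\psi$ with compact sublevel sets. Then:
\begin{enumerate}
\item[$(1)$] For every initial point, \eqref{SDE} has a unique strong solution, and it is non-explosive.
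\item[$(2)$] For every non-empty open $\OO\subset\R^d$ and $t>0$, the operator $P_t^\OO$ is strong Feller. For $x\in\OO$, the measure $P_t^\OO(x,\cdot)$ has a Lebesgue density which is strictly positive on the component of $\OO$ containing $x$.
\item[$(3)$] $P_t$ has at most one invariant probability measure.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} The case $\si,V\in C^2$ is \cite[Theorem 2.1]{W}. Positivity is stated there without mention of components; this has to be read as in (2), since a continuous path cannot move from one component to another. According to \cite[Remark 2.1(3)]{W}, the $C^2$ condition on $\si$ was imposed for the sake of the Harnack inequality.

\medskip
The next statement contains \cite[Corollary 2.2]{W}.

\begin{cor}\label{C}
Assume {\bf (H)}, and let $Z\in L^q_{loc}(\dd x)$ for some $q>d$. Suppose that \eqref{INT} holds with the integral restricted to the complement of a compact set $D$. Then assertion $(1)$ of Theorem \ref{T1} holds. If $q>2$, which is automatic for $d\ge2$, then so do $(2)$ and $(3)$.
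\end{cor}

\subsection{Invariant probability measure}

A probability measure $m$ is called invariant for $L$ if $Lf\in L^1(m)$ and $m(Lf)=0$ for all $f\in C_0^\infty(\R^d)$. Let
$$\EE(f)=\mu_0(|\si^*\nn f|^2),\qquad \HH=\{f\in W^{1,1}_{loc}:\ \|f\|_\HH^2:=\mu_0(f^2)+\EE(f)<\infty\}.$$

\noindent{\bf Assumption (H1).} The functions $\si,V$ are $C^2$, $\si$ is everywhere invertible, $\mu_0$ is a probability measure, and $C_0^\infty(\R^d)$ is dense in $\HH$. Moreover, for some $\kappa>0$ and $\beta\ge0$,
\begin{equation}\label{LS}
\mu_0(f^2\log f^2)\le\kappa\,\EE(f)+\beta,\qquad f\in C_0^\infty(\R^d),\ \mu_0(f^2)=1.
\end{equation}

\begin{thm}\label{T2}
Assume {\bf (H1)}, and let $\Lambda:=\log\mu_0(\e^{\lambda|h|^2})<\infty$ for some $\lambda>\kappa/4$. Then $L$ and $P_t$ each have exactly one invariant probability measure, and it is the same measure $\mu=\rho\mu_0$. The density $\rho$ is a.e.\ strictly positive, $\sqrt\rho$ and $\log\rho$ belong to $\HH$, and
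\begin{equation}\label{EST}
\EE(\sqrt\rho)\le\frac{\Lambda+\beta}{4\lambda-\kappa},\qquad\EE(\log\rho)\le\mu_0(|h|^2).
\end{equation}
\end{thm}

\paragraph{Remark 2.2.} This is \cite[Theorem 2.3]{W}, except that the uniqueness and the $P_t$-invariance are proved there under the further condition $\mu_0(\e^{\vv\|\si\|^2})<\infty$ for some $\vv>0$.

\section{Proof of Theorem \ref{T1}}

Besides basic stochastic calculus we use three known results. The first is the local well-posedness theorem from which \cite{W} also starts. The other two are classical facts about uniformly elliptic operators with H\"older coefficients, and involve neither a singular drift nor explosion.

\begin{enumerate}
\item[(F1)] \cite[Theorems 1.1 and 1.3]{Zhang}. Let $\si$ be as in {\bf (H)} and $b\in L^q_{loc}$ for some $q>d$. Then \eqref{SDE} has a strong solution up to its life time $\zeta$, and $|X_t|\to\infty$ as $t\uparrow\zeta$ on $\{\zeta<\infty\}$. Pathwise uniqueness holds up to any stopping time. As usual, this gives uniqueness in law and the Markov property.

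\item[(F2)] \cite[Chapter 1]{F}, \cite[Theorem 1.2]{MPZ}. Let $\tilde\si$ be bounded and H\"older continuous, with bounded inverse. Then $\dd Y_t=\sqrt2\,\tilde\si(Y_t)\,\dd W_t$ has a unique weak solution. Its transition density $q_t(x,y)$ is continuous in $(x,y)$, and for some $C\ge1$,
$$C^{-1}t^{-d/2}\e^{-C|x-y|^2/t}\le q_t(x,y)\le Ct^{-d/2}\e^{-|x-y|^2/(Ct)},\qquad t\in(0,1].$$

\item[(F3)] \cite[Theorem 6.14]{GiT}. Let $B$ be an open ball and $\alpha>0$. If $a,b,f$ are H\"older continuous on $\bar B$ and $a$ is positive definite there, then $\alpha v-{\rm tr}(a\nn^2v)-\ip b{\nn v}=f$ has a solution $v\in C^2(\bar B)$ vanishing on $\partial B$.
\end{enumerate}

In the following three lemmas we assume only {\bf (H)} and $Z\in L^p_{loc}$, so that $b\in L^p_{loc}$. Note that $\si$ is locally H\"older continuous because $p>d$. Given an open ball $B$, let $\pi$ be the nearest point projection onto $\bar B$. Let $Y$ be the diffusion in (F2) for $\tilde\si=\si\circ\pi$, and $Q_t$ its semigroup.

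\begin{lem}\label{L1}
Let $B$ be an open ball.
\begin{enumerate}
\item[$(1)$] If $G\subset B$ is open, $t>0$ and $|A|=0$, then $P_t^G1_A=0$.
\item[$(2)$] If $\OO$ is open and $K\subset\OO\cap B$ is compact, then
$$\lim_{s\downarrow0}\ \sup_{x\in K}\ \sup_{|f|\le1}|P_s^\OO f(x)-Q_sf(x)|=0.$$
\item[$(3)$] Let $b_k$ be smooth with $b_k\to b$ in $L^p(B)$. Let $\alpha>0$ and $0\le f\in C^\infty(\bar B)$, and let $v_k$ be given by {\rm(F3)} for the drift $b_k$. Then $0\le v_k\le\|f\|_\infty/\alpha$, and $v_k\to\int_0^\infty\e^{-\alpha t}P_t^Bf\,\dd t$ pointwise on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta=2^{-1/2}1_B\,\si^{-1}b\in L^p(\R^d)$. The upper bound in (F2) and H\"older's inequality give
\begin{equation}\label{KR}
\gamma(t):=\sup_x\E\int_0^t|\theta(Y_s^x)|^2\dd s\le C\|\theta\|_{L^p}^2\,t^{1-d/p},\qquad t\in(0,1].
\end{equation}
Khasminskii's lemma \cite{K59} states that $\E\exp\int_0^t|\theta(Y_s^x)|^2\dd s\le(1-\gamma(t))^{-1}$ when $\gamma(t)<1$. By the Markov property, this expectation is then finite for all $t$. So
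$$R_t=\exp\Big[\int_0^t\ip{\theta(Y_s^x)}{\dd W_s}-\frac12\int_0^t|\theta(Y_s^x)|^2\dd s\Big]$$
is a martingale, and under $R_t\PP$ the process $Y^x$ solves \eqref{SDE} until it leaves $B$. Writing $\tau_G$ for its exit time from $G$, we get from (F1) that
\begin{equation}\label{GIR}
P_t^Gf(x)=\E\big[R_tf(Y_t^x)1_{\{t<\tau_G\}}\big],\qquad x\in G\subset B.
\end{equation}
Since $Y_t^x$ has a density, (1) follows.

For (2), take $G=\OO\cap B$ and $x\in K$. Since $\E R_s=1$,
$$\E|R_s-1|=2\E(1-R_s)^+\le2\E|\log R_s|\le2\sqrt{\gamma(s)}+\gamma(s).$$
By Doob's inequality, $\PP(\tau_G\le s)\le Cs$ uniformly on $K$. Hence \eqref{GIR} yields, for all $|f|\le1$,
$$|P_s^Gf(x)-Q_sf(x)|\le\eta(s):=2\sqrt{\gamma(s)}+\gamma(s)+Cs.$$
The case $f=1$ of this bound gives $|P_s^\OO f(x)-P_s^Gf(x)|\le1-P_s^G1(x)\le\eta(s)$. As $\eta(s)\to0$, (2) is proved.

For (3), let $P_t^{B,k}$, $\theta_k$, $R_t^k$ correspond to the drift $b_k$. It\^o's formula shows that $v_k=\int_0^\infty\e^{-\alpha t}P_t^{B,k}f\,\dd t$, which gives the bounds on $v_k$. By \eqref{KR} for $\theta_k-\theta$ and the Markov property, $R_t^k\to R_t$ in probability for each $t$. All these variables are positive with mean one, so the convergence holds in $L^1(\PP)$. Thus $P_t^{B,k}f\to P_t^Bf$ by \eqref{GIR}, and dominated convergence finishes the proof.
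\end{proof}

\begin{lem}\label{L2}
Assertions $(2)$ and $(3)$ of Theorem \ref{T1} hold, whether or not the solution explodes.
\end{lem}

\begin{proof}
(a) {\bf Strong Feller property.} We use a uniform approximation in the manner of \cite{Ch}. Let $K\subset\OO$ be compact, $B\supset K$ and $|f|\le1$. Put $f_s=P^\OO_{t-s}f$, extended by zero. Then $P_t^\OO f=P_s^\OO f_s$. By Lemma \ref{L1}(2), this is the uniform limit on $K$ of $Q_sf_s$ as $s\downarrow0$. Each $Q_sf_s$ is continuous by (F2), so $P_t^\OO f$ is continuous.

(b) {\bf Positive density.} Absolute continuity follows from Lemma \ref{L1}(1) with $G=\OO\cap B$ and $B\uparrow\R^d$. Now let $A$ be a subset of the component of $x$ with $|A|>0$. We show that $P_t^\OO1_A(x)>0$ by the usual chaining of balls.

Choose a Lipschitz path $z:[0,1]\to\OO$ from a Lebesgue density point of $A$ to $x$, a compact neighbourhood $K\subset\OO$ of the path, and a ball $B\supset K$. For $N\ge1$ put $s=t/N$, and let $D_j$ be the ball of radius $\sqrt s$ centred at $z(j/N)$. Set $A_0=A\cap D_0$ and $A_j=D_j$ for $1\le j\le N$. When $N$ is large, all $D_j$ lie in $K$, consecutive centres are within $\sqrt s$ of each other, and $|A_0|\ge|D_0|/2$. The lower bound in (F2) then gives $Q_s1_{A_j}\ge2c$ on $A_{j+1}$, with $c>0$ independent of $j$ and $N$. By Lemma \ref{L1}(2), for large $N$,
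$$P_s^\OO1_{A_j}\ge c\,1_{A_{j+1}},\qquad 0\le j<N.$$
Since $x\in A_N$, we obtain $P_t^\OO1_A(x)\ge c^N>0$.

(c) {\bf Uniqueness.} Suppose that $m\ne m'$ are invariant probability measures. The non-zero measure $m_+=(m-m')^+$ satisfies $m_+P_t\ge m_+$, and comparing total masses gives equality. By (b), $m_+$ is equivalent to Lebesgue measure. The same holds for $(m'-m)^+$, which is impossible because these two measures are mutually singular.
\end{proof}

The next inequality is the only global estimate we need.

\begin{lem}\label{L3}
Let $\alpha>0$ and $u_\alpha(x)=\E\,\e^{-\alpha\zeta^x}$. For every Lipschitz function $\varphi$ with compact support,
\begin{equation}\label{KEY}
4\alpha\,\mu_0(\varphi^2u_\alpha^2)\le\mu_0\big(u_\alpha^2\,|\varphi h-2\si^*\nn\varphi|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $B$ contain the support of $\varphi$, and apply Lemma \ref{L1}(3) with $f=\alpha$. The functions $w_k=1-v_k\in C^2(\bar B)$ take values in $[0,1]$ and converge pointwise to $\E\,\e^{-\alpha T_B^x}$. They satisfy
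$$\alpha w_k=L_0w_k+\ip{h_k}{\si^*\nn w_k},\qquad\text{where }h_k:=\si^{-1}(b_k-Z_0)\to h\text{ in }L^2(B).$$
Multiply by $\varphi^2w_k$ and integrate by parts with respect to $\mu_0$. With $\xi=\varphi\,\si^*\nn w_k$, this gives
$$\alpha\,\mu_0(\varphi^2w_k^2)=\mu_0\big(\ip\xi{w_k(\varphi h_k-2\si^*\nn\varphi)}-|\xi|^2\big)
\le\frac14\,\mu_0\big(w_k^2\,|\varphi h_k-2\si^*\nn\varphi|^2\big).$$
Let $k\to\infty$, and then $B\uparrow\R^d$, so that $T_B^x\uparrow\zeta^x$. Dominated convergence gives \eqref{KEY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Condition \eqref{INT} implies $Z\in L^p_{loc}$. By (F1) and Lemma \ref{L2}, only the non-explosion remains to be proved.

The definition of $r$ gives $|r(x)-r(y)|\le\int_0^1|\si^{-1}(x+s(y-x))(y-x)|\,\dd s$. So $r$ is locally Lipschitz, and $|\si^*\nn r|\le1$ a.e. Set
$$\nu=\e^{-2r^2/\vv}\mu_0,\qquad g=|h|+\frac{4r}\vv,\qquad t_0=\frac\vv{32}.$$
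Since $t_0g^2\le\vv|h|^2+r^2/\vv$, condition \eqref{INT} gives $M:=\nu(\e^{t_0g^2})<\infty$. It also shows that the compactly supported Lipschitz functions $\chi_n=(n-\psi)^+\wedge1$ satisfy
\begin{equation}\label{CUT}
0\le\chi_n\le1,\qquad\chi_n\to1\text{ a.e.},\qquad\nu(|\si^*\nn\chi_n|^2)\to0.
\end{equation}
Take $\varphi=\chi_n\e^{-r^2/\vv}$ in \eqref{KEY}. Then $|\varphi h-2\si^*\nn\varphi|\le\e^{-r^2/\vv}(g+2|\si^*\nn\chi_n|)$, and letting $n\to\infty$ we get
$$4\alpha\,\nu(u_\alpha^2)\le\nu(g^2u_\alpha^2).$$
Subtract $2\alpha\,\nu(u_\alpha^2)$ from both sides. Since $u_\alpha\le1$ and $y^+\le\e^{t_0y}/t_0$,
$$2\alpha\,\nu(u_\alpha^2)\le\nu\big((g^2-2\alpha)^+\big)\le\frac M{t_0}\,\e^{-2\alpha t_0}.$$
On the other hand, $1-P_{t_0}1(x)=\PP(\zeta^x\le t_0)\le\e^{\alpha t_0}u_\alpha(x)$. Therefore
$$\nu\big((1-P_{t_0}1)^2\big)\le\frac M{2\alpha t_0}\quad\text{for every }\alpha>0,$$
so $P_{t_0}1=1$ a.e. By Lemma \ref{L2} the function $P_{t_0}1$ is continuous, hence equal to $1$ everywhere. The semigroup property gives $P_{nt_0}1=1$ for all $n$, that is, $\zeta^x=\infty$ a.s.\ for every $x$.
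\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Theorem \ref{T1} applies to $Z1_{D^c}$, so the corresponding solution is non-explosive. By (F1), it agrees with $X^y$ until $D$ is hit. Hence, for every $y$, the probability that $X^y$ explodes without ever visiting $D$ is zero. If $X^x$ explodes, then $|X_t^x|\to\infty$ as $t\uparrow\zeta^x$, so $X^x$ avoids $D$ on $[s,\zeta^x)$ for some rational $s<\zeta^x$. By the Markov property at each rational $s$, this has probability zero. If $q>2$, Lemma \ref{L2} applies with $p\wedge q$ in place of $p$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In \cite{W} existence is derived from hypercontractivity and a Feynman--Kac semigroup. We use instead the Fredholm alternative and a logarithmic test function, as is done in \cite{DV} for Neumann problems on bounded domains. See \cite{Sh,Hi} for related existence results on Wiener space. The computations leading to \eqref{EST} follow \cite{BR,W}.

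We use without comment that $\EE$ is lower semicontinuous on $L^2(\mu_0)$, and that \eqref{LS} extends to $\HH$ by density and Fatou's lemma.

\begin{lem}\label{L4}
Assume {\bf (H1)}.
\begin{enumerate}
\item[$(1)$] The embedding $\HH\subset L^2(\mu_0)$ is compact.
\item[$(2)$] Let $w\ge0$ with $0<\mu_0(w)<\infty$. If $\log(w+\delta)\in\HH$ and $\EE(\log(w+\delta))\le M$ for all $\delta\in(0,1)$, then $w>0$ a.e., $\log w\in\HH$ and $\EE(\log w)\le M$.
\end{enumerate}
\end{lem}

\begin{proof}
By Rellich's theorem on balls, a bounded sequence in $\HH$ has an a.e.\ convergent subsequence. Its squares are uniformly integrable by \eqref{LS}. This proves (1).

Choose $c>0$ such that $A=\{w\ge c\}$ has positive measure. There is a constant $C$ with $\mu_0(f^2)\le C\EE(f)$ for all $f\in\HH$ vanishing on $A$. Otherwise (1) would produce a non-zero function of zero energy, hence a constant, vanishing on $A$. Take $f=(\log c-\log(w+\delta))^+$ and let $\delta\downarrow0$. This gives $(\log w)^-\in L^2(\mu_0)$. Also $(\log w)^+\in L^2(\mu_0)$, because $w$ is integrable. Thus $\log(w+\delta)\to\log w$ in $L^2(\mu_0)$, and (2) follows.
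\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) {\bf Existence for bounded $h$.} Define an operator $S$ on $\HH$ by
$$\ip{S\rho}f_\HH=\mu_0\big(\ip{\si^*\nn\rho-\rho h}{\si^*\nn f}\big),\qquad\rho,f\in\HH.$$
Then $\|(I-S)\rho\|_\HH\le C\|\rho\|_{L^2(\mu_0)}$, so $I-S$ is compact by Lemma \ref{L4}(1). The range of $S$ is orthogonal to the constant $1$. By the Fredholm alternative, $S\rho=0$ for some $\rho\ne0$, and we may suppose that $\rho^+\ne0$.

Testing with $f=(\rho^++\delta)^{-1}$ gives $\EE(\log(\rho^++\delta))\le\mu_0(|h|\,|\si^*\nn\log(\rho^++\delta)|)$, and so
\begin{equation}\label{LOG}
\EE(\log(\rho^++\delta))\le\mu_0(|h|^2),\qquad\delta>0.
\end{equation}
Hence $\rho>0$ a.e.\ by Lemma \ref{L4}(2), and we normalize so that $\mu_0(\rho)=1$. Integration by parts in $\ip{S\rho}f_\HH=0$ shows that $\rho\mu_0$ is invariant for $L$.

Testing with $f=\log(\rho+\delta)$ and using the Cauchy--Schwarz inequality gives $4\EE(\sqrt{\rho+\delta})\le\mu_0(\rho|h|^2)$. So $\sqrt\rho\in\HH$, with the same bound. Young's entropy inequality and \eqref{LS} yield
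$$\lambda\,\mu_0(\rho|h|^2)\le\Lambda+\mu_0(\rho\log\rho)\le\Lambda+\beta+\kappa\,\EE(\sqrt\rho).$$
Combining the last two bounds, we obtain
\begin{equation}\label{FI}
\EE(\sqrt\rho)\le\frac14\,\mu_0(\rho|h|^2)\le\frac{\Lambda+\beta}{4\lambda-\kappa}.
\end{equation}

(b) {\bf Existence in general.} Let $\rho_n$ be given by (a) for the truncation $h^{(n)}=h1_{\{|h|\le n\}}$. By \eqref{FI} and Lemma \ref{L4}(1), along a subsequence $\sqrt{\rho_n}\to\sqrt\rho$ in $L^2(\mu_0)$ and a.e., for some probability density $\rho$. Then also $\log(\rho_n+\delta)\to\log(\rho+\delta)$ in $L^2(\mu_0)$. So \eqref{LOG} and \eqref{FI} pass to the limit, and Lemma \ref{L4}(2) gives the stated properties of $\rho$, including \eqref{EST}.

The functions $\sqrt{\rho_n}\,h^{(n)}$ are bounded in $L^2(\mu_0)$ by \eqref{FI} and converge a.e. Hence they converge weakly to $\sqrt\rho\,h$. For $f\in C_0^\infty(\R^d)$ we may therefore let $n\to\infty$ in
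$$\mu_0(\rho_nL_0f)+\mu_0\big(\ip{\sqrt{\rho_n}\,h^{(n)}}{\sqrt{\rho_n}\,\si^*\nn f}\big)=0.$$
Thus $\mu=\rho\mu_0$ is invariant for $L$.

(c) {\bf $P_t$-invariance and uniqueness.} The proof of Theorem \ref{T1} uses $\psi$ only through \eqref{CUT}. Here such cut-offs are obtained by truncating functions in $C_0^\infty(\R^d)$ that converge to $1$ in $\HH$. The exponential part of \eqref{INT} holds with $\vv=\lambda\wedge\frac12$. So all conclusions of Theorem \ref{T1} are valid, and it suffices to show that every invariant probability measure $m$ of $L$ is $P_t$-invariant. We do this through sub-invariance, a standard idea (cf.\ \cite{St}).

We need one regularity result \cite[Corollary 2.10]{BKR}: if $a\in W^{1,p}_{loc}$ is continuous and positive definite and $b\in L^p_{loc}(\dd x)$, with $p>d\vee2$, then $m$ has a density in $W^{1,p}_{loc}$. In particular this density is locally bounded.

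Fix $0\le f\in C_0^\infty(\R^d)$, $\alpha>0$ and a ball $B$. Let $v_k$ be as in Lemma \ref{L1}(3), extended by zero, and $h_k$ as in the proof of Lemma \ref{L3}. Multiplying the equation for $v_k$ by $v_k$ and integrating gives
$$\int_B|\si^*\nn v_k|^2\,\dd\mu_0\le\int_Bv_k\big(f+\ip{h_k}{\si^*\nn v_k}\big)\dd\mu_0.$$
Since $0\le v_k\le\|f\|_\infty/\alpha$, the gradients $\nn v_k$ are bounded in $L^2(B)$.

Let $\Phi$ be smooth and convex, with $\Phi=0$ near $0$ and $0\le\Phi'\le1$. Then $\Phi(v_k)$ is $C^2$ with compact support in $B$, so it is an admissible test function by mollification. By convexity,
$$0=m(L\Phi(v_k))\ge m(\Phi'(v_k)Lv_k)=m\big(\Phi'(v_k)\{\alpha v_k-f+\ip{b-b_k}{\nn v_k}\}\big).$$
Letting $\Phi'\uparrow1_{(0,\infty)}$, we find
$$\alpha\,m(v_k)\le m(f)+C\|b-b_k\|_{L^2(B)}\|\nn v_k\|_{L^2(B)}.$$
Now let $k\to\infty$ and then $B\uparrow\R^d$. This shows that $\alpha\int_0^\infty\e^{-\alpha t}\,mP_t\,\dd t\le m$. By non-explosion both sides are probability measures, so they are equal for every $\alpha>0$. As $t\mapsto m(P_tf)$ is continuous, uniqueness of Laplace transforms gives $mP_t=m$ for all $t$.
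\end{proof}

\begin{thebibliography}{99}

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Gradient estimates and Harnack inequalities on non-compact Riemannian manifolds,} Stoch. Proc. Appl. 119 (2009), 3653--3670.

\bibitem{BKR} V. I. Bogachev, N. V. Krylov, M. R\"ockner, \emph{On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions,} Comm. Part. Diff. Equat. 26 (2001), 2037--2080.

\bibitem{BR} V. I. Bogachev, M. R\"ockner, \emph{Regularity of invariant measures on finite and infinite dimensional spaces and applications,} J. Funct. Anal. 133 (1995), 168--223.

\bibitem{Ch} K. L. Chung, \emph{Doubly-Feller process with multiplicative functional,} in: Seminar on Stochastic Processes 1985, Birkh\"auser, 1986, 63--78.

\bibitem{DV} J. Droniou, J.-L. V\'azquez, \emph{Noncoercive convection-diffusion elliptic problems with Neumann boundary conditions,} Calc. Var. Part. Diff. Equat. 34 (2009), 413--434.

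\bibitem{F} A. Friedman, \emph{Partial Differential Equations of Parabolic Type,} Prentice-Hall, 1964.

\bibitem{GiT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order,} 2nd ed., Springer, 1983.

\bibitem{GT} M. Gim, G. Trutnau, \emph{Conservativeness criteria for generalized Dirichlet forms,} J. Math. Anal. Appl. 448 (2017), 1419--1449.

\bibitem{Gr} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds,} Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem{Hi} M. Hino, \emph{Existence of invariant measures for diffusion processes on a Wiener space,} Osaka J. Math. 35 (1998), 717--734.

\bibitem{K59} R. Z. Khasminskii, \emph{On positive solutions of the equation $\mathfrak Au+Vu=0$,} Theory Probab. Appl. 4 (1959), 309--318.

\bibitem{K60} R. Z. Khasminskii, \emph{Ergodic properties of recurrent diffusion processes and stabilization of the solution to the Cauchy problem for parabolic equations,} Theory Probab. Appl. 5 (1960), 179--196.

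\bibitem{KR} N. V. Krylov, M. R\"ockner, \emph{Strong solutions of stochastic equations with singular time dependent drift,} Probab. Theory Relat. Fields 131 (2005), 154--196.

\bibitem{LT} H. Lee, G. Trutnau, \emph{Existence, uniqueness and ergodic properties for time-homogeneous It\^o-SDEs with locally integrable drifts and Sobolev diffusion coefficients,} arXiv:1708.01152.

\bibitem{MPZ} S. Menozzi, A. Pesce, X. Zhang, \emph{Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift,} J. Diff. Equat. 272 (2021), 330--369.

\bibitem{Sh} I. Shigekawa, \emph{Existence of invariant measures of diffusions on an abstract Wiener space,} Osaka J. Math. 24 (1987), 37--59.

\bibitem{St} W. Stannat, \emph{(Nonsymmetric) Dirichlet operators on $L^1$: existence, uniqueness and associated Markov processes,} Ann. Sc. Norm. Super. Pisa Cl. Sci. (4) 28 (1999), 99--140.

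\bibitem{Su} M. D. Surnachev, \emph{On the uniqueness of a solution to a stationary convection-diffusion equation with a generalized divergence-free drift,} arXiv:1706.00389.

\bibitem{TT} M. Takeda, G. Trutnau, \emph{Conservativeness of non-symmetric diffusion processes generated by perturbed divergence forms,} Forum Math. 24 (2012), 419--444.

\bibitem{W} F.-Y. Wang, \emph{Integrability conditions for SDEs and semilinear SPDEs,} Ann. Probab. 45 (2017), 3223--3265; arXiv:1510.02183.

\bibitem{W2} F.-Y. Wang, \emph{Estimates for invariant probability measures of degenerate SPDEs with singular and path-dependent drifts,} arXiv:1701.01248.

\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid,} USSR Comput. Math. Math. Phys. 3 (1963), 1407--1456.

\bibitem{Zhang} X. Zhang, \emph{Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients,} Electron. J. Probab. 16 (2011), 1096--1116.

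\end{thebibliography}
\end{document}
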